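# Resonant leptogenesis without mass tuning in a minimal inverse seesaw with $A_4$ modular symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a (2,2) inverse seesaw with $A_4$ modular symmetry in which holomorphy forbids a direct Majorana mass for the lighter pseudo-Dirac pair. That pair is split only by its mixing with the heavier one, in proportion to the double beta decay mass $|m_{ee}|$. The resonant CP asymmetry then takes a closed form that depends on light-neutrino observables and one Yukawa coupling, but on no heavy mass. An analytic bound on the flavored Boltzmann equations shows that the observed baryon asymmetry is reached for a lighter pair at 3–50 TeV, with that coupling below 0.1. No degeneracy between the pairs and no resonance condition is imposed. One of our two charged-lepton assignments reproduces the current global best fit. The other predicts normal ordering and the modulus-independent sum rule $|U_{\tau1}|\simeq1-|U_{e1}|^2$. We also show that the modular model of Pathak and Das, which motivated this work, cannot fit the oscillation data.

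## I. INTRODUCTION

The Standard Model (SM) does not explain the pattern of fermion masses and mixing. Modular flavor symmetry [1] constrains this pattern by making the Yukawa couplings modular forms of a modulus $\tau$. Few forms exist at low weight and none at negative weight, so the symmetry both relates couplings and forces some to vanish. At level three the finite modular group is $A_4$.

Neutrino masses also require new fields. The inverse seesaw [2] generates them at low scales from singlets that form pseudo-Dirac pairs. Its smallest realistic version has two pairs [3].

The same singlets might produce the baryon asymmetry of the universe (BAU), $Y_B\simeq8.7\times10^{-11}$ [4], through resonant leptogenesis [5,6]. This turns out to be difficult. Agashe et al. [7] found that generic TeV-scale parameters give too small an asymmetry. Success requires degeneracy between different pairs, or small Yukawa couplings together with an additional linear-seesaw term. The different roles of diagonal and off-diagonal Majorana masses had been studied earlier in Ref. [8]. Later proposals use degenerate pairs, a modified expansion history or singlet oscillations [9,10], and recent flavor models locate viable points by numerical scans [11]. In related seesaws, small splittings have been attributed to dimension-five operators [12] or to the light-neutrino masses [13].

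Pathak and Das [14] proposed a (2,2) inverse seesaw with modular $A_4$ to explain both oscillations and the BAU. They reported a bound on $\theta_{23}$ and a correlation between $\theta_{12}$ and $\theta_{23}$. We show below that their mass matrices imply $|U_{e1}|^2\le1/3$ for normal ordering, whereas the measured value is 0.68. Inverted ordering fails as well.

In this paper we build a viable model with the same fermions and the same modular group, and solve it analytically. It has two features that, to our knowledge, are new.

1. One mixing generates both the mass splitting and the lepton-number-violating Yukawa coupling of the lighter pair. These are independent inputs in the mixed scenario of Ref. [7]. Here the small parameters cancel between them, leaving the CP asymmetry of Eq. (22). As in the non-resonant mechanism of Ref. [15], its size is set by the Yukawa coupling of a heavier state.
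2. The lower-weight version of the model obeys the mixing sum rule of Eq. (11), whatever the value of the modulus. Mixing sum rules in modular models are usually obtained at fixed points [16]. Modulus-independent relations that involve the neutrino masses were found in Ref. [17].

Section II defines the model. Section III treats oscillations, neutrinoless double beta decay and lepton flavor violation. Section IV treats leptogenesis, and Section V concludes. All numbers are direct evaluations of the displayed formulas.

## II. MODEL FRAMEWORK

The supersymmetric model contains two right-handed neutrinos $N_i\equiv N^c_{R_i}$ and two singlets $S_i$. The lepton doublets form an $A_4$ triplet. There are two scalar backgrounds, both $A_4$ singlets. The field $\phi$ carries only modular weight, like the weighton of Ref. [18], and $\sigma$ breaks a global lepton number. We write $\hat\phi=\langle\phi\rangle/\Lambda$, where $\Lambda$ is the cutoff. A field of weight $k$ transforms with $(c\tau+d)^{-k}$.

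| | $L$ | $e^c$ | $\mu^c$ | $\tau^c$ | $N_1$ | $N_2$ | $S_1$ | $S_2$ | $H_{u,d}$ | $\phi$ | $\sigma$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $A_4$ | 3 | $1''$ | 1 | 1 | 1 | 1 | 1 | 1 | 1 | 1 | 1 |
| $k$ | 2 | 0 | 0 | 2 (I), 6 (II) | 3 | 4 | −3 | 0 | 0 | −3 | 3 |
| $U(1)_L$ | 1 | −1 | −1 | −1 | −1 | −1 | 1 | 1 | 0 | 0 | −2 |

*Table I. Superfields and charges. Models I and II differ only in the weight of $\tau^c$.*

Let $(y_1,y_2,y_3)$ and $(z_1,z_2,z_3)$ be the triplet forms of weights 2 and 4, and let $\Phi=Y_1^{(4)}$ and $\Psi=Y_{1'}^{(4)}$ (Appendix A). We define

$$
\begin{aligned}
&A=(y_1,y_2,y_3)^T,\quad A'=(y_3,y_1,y_2)^T,\quad A''=(y_2,y_3,y_1)^T,\\
&B=(z_1,z_2,z_3)^T,\quad B'=(z_3,z_1,z_2)^T .
\end{aligned}\tag{1}
$$

We order the doublets as $(L_1,L_3,L_2)$, so that the $A_4$ invariant formed with a triplet $V$ is $L^TV$.

An operator multiplied by $\hat\phi^n$ needs a modular form of weight $\sum k-3n$. This weight must be even and non-negative, and there is no triplet of weight zero. Table II lists all the possibilities.

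| Operator | $\sum k$ | Allowed coefficients |
|---|---|---|
| $LH_de^c$ | 2 | $A''$ |
| $LH_d\mu^c$ | 2 | $A$ |
| $LH_d\tau^c$ (I) | 4 | $B$ |
| $LH_d\tau^c$ (II) | 8 | $\Phi B,\ \Psi B',\ \hat\phi^2A$ |
| $LH_uN_1$ | 5 | $\hat\phi A$ |
| $LH_uN_2$ | 6 | $\Phi A,\ \Psi A'$ |
| $N_1S_1$ | 0 | 1 |
| $N_1S_2$ | 3 | $\hat\phi$ |
| $N_2S_1$ | 1 | none |
| $N_2S_2$ | 4 | $\Phi$ |
| $\sigma S_1S_1$ | −3 | none |
| $\sigma S_1S_2$ | 0 | 1 |
| $\sigma S_2S_2$ | 3 | $\hat\phi$ |

*Table II. Allowed couplings to all orders in $\hat\phi$. Each has an independent complex constant.*

The charged-lepton superpotential of Model I is of the type classified in Ref. [19]:

$$
\mathcal W_l=L^T\left(\alpha_eA''e^c+\alpha_\mu A\,\mu^c+\alpha_\tau B\,\tau^c\right)H_d. \tag{2}
$$

In Model II, $\alpha_\tau B$ is replaced by a general combination of the three vectors in Table II. In both models we take the $e^c$ column of the mass matrix to be the smallest, of order $m_e$.

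Lepton number and holomorphy forbid $N_iN_j$. The neutrino superpotential is therefore

$$
\begin{aligned}
\mathcal W_\nu={}&L^T(aN_1+bN_2)H_u+M_1N_1S_1+M_{12}N_1S_2+M_2N_2S_2\\
&+\mu S_1S_2+\tfrac12\mu'S_2^2,
\end{aligned}\tag{3}
$$

$$
a=\alpha_1\hat\phi A,\qquad b=\alpha_2\Phi A+\alpha_3\Psi A'. \tag{4}
$$

The natural sizes of the suppressed entries are $M_{12}\sim\hat\phi M_2$ and $\mu'\sim\hat\phi\mu$. We choose $M_{1,2}$ real and positive, and make three assumptions.

- The pairs are hierarchical, $M_1\ll M_2$. The ratios $h=M_{12}/M_2$ and $\eta=\mu/M_2$ are small.
- $\langle\sigma\rangle/\Lambda\ll|\eta b|$, so nonrenormalizable terms containing $\sigma$, such as $\sigma LH_uS_1/\Lambda$, can be dropped.
- As in Ref. [14], the Kähler potential is minimal and the superpartners are decoupled. We also decouple the fluctuations of $\tau,\phi,\sigma$ and the second Higgs doublet, and neglect threshold corrections.

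Normalization factors and $\sin\beta$ are absorbed into the couplings, and $v=174$ GeV.

In terms of $\widetilde N=N_2+hN_1+\eta S_1$, Eq. (3) becomes exactly

$$
\mathcal W_\nu=M_1N_1S_1+M_2\widetilde NS_2+\tfrac12\mu'S_2^2+L^T(yN_1+y'S_1+b\widetilde N)H_u, \tag{5}
$$

with the Yukawa vectors

$$
y=a-hb,\qquad y'=-\eta b. \tag{6}
$$

Integrating out the singlets gives

$$
m_\nu=-\frac{v^2}{M_1}\left(yy'^T+y'y^T\right)+\frac{v^2\mu'}{M_2^2}\,bb^T. \tag{7}
$$

The last term has relative size $\mu'M_1/(\mu M_{12})\sim M_1/M_2$, and we omit it from now on.

## III. ANALYTICAL RESULTS

### A. Neutrino fit data

We write $m_\nu=U^*\,{\rm diag}(m_1,m_2,m_3)\,U^\dagger$, with the standard parametrization of the PMNS matrix $U$. Table III gives the global fit of Ref. [20], which includes the 2026 JUNO data.

| Parameter | Best fit | $2\sigma$ | $3\sigma$ |
|---|---|---|---|
| $\sin^2\theta_{12}$ | 0.3047 | 0.2940–0.3160 | 0.2888–0.3217 |
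| $\sin^2\theta_{13}$ | 0.02218 | 0.02106–0.02328 | 0.02049–0.02384 |
| $\sin^2\theta_{23}$ | 0.4908 | 0.4557–0.5594 | 0.4439–0.5735 |
| $\delta_{CP}/\pi$ | 1.186 | 0.920–1.647 | 0.790–1.951 |
| $\Delta m^2_{21}/10^{-5}\,{\rm eV}^2$ | 7.465 | 7.312–7.609 | 7.239–7.681 |
| $\Delta m^2_{31}/10^{-3}\,{\rm eV}^2$ | 2.509 | 2.483–2.538 | 2.469–2.555 |

*Table III. Oscillation parameters for normal ordering [20].*

**The model of Ref. [14].** There the charged leptons are diagonal and

$$
M_D\propto\begin{pmatrix}\Psi&\Phi\\ \Phi&0\\ 0&\Psi\end{pmatrix}. \tag{8}
$$

The row vector $(\Phi\Psi,-\Psi^2,-\Phi^2)$ annihilates $M_D$. It therefore defines an exactly massless state of the $7\times7$ mass matrix, whatever the singlet masses are. The corresponding column $j$ of $U$ satisfies

$$
|U_{ej}|^2=|U_{\mu j}U_{\tau j}|\le\tfrac12\left(1-|U_{ej}|^2\right). \tag{9}
$$

For normal ordering $j=1$, so $|U_{e1}|^2\le1/3$, while Table III requires $|U_{e1}|^2>0.66$. For inverted ordering $j=3$, so $\sin2\theta_{23}=2\tan^2\theta_{13}\simeq0.045$. That model is thus excluded for every $\tau$, and the fit reported in Ref. [14] cannot follow from its mass matrices.

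**The massless state in the present model.** Let $\gamma$ be the angle between $A$ and $B$, defined by $\cos\gamma=|A^\dagger B|/(|A||B|)$. We now show that for normal ordering both models give

$$
|U_{e1}|=\cos\gamma,\qquad \sin\gamma=\frac{|\Psi|}{|B|},\qquad a_e=0, \tag{10}
$$

where $a_e$ is the electron component of $a$. Model I gives in addition

$$
\boxed{\,|U_{\tau1}|=1-(1+r)\,|U_{e1}|^2\,},\qquad r=\frac{m_\mu^2}{m_\tau^2}\simeq0.0035. \tag{11}
$$

The neglected terms are $O(r^2)$ and $O(m_e^2/m_\mu^2)$, a few times $10^{-5}$.

The derivation uses two identities proved in Appendix A:

$$
A\times B=-\Psi\,(y_3,y_2,y_1)^T,\qquad A\times A'=(z_3,z_2,z_1)^T. \tag{12}
$$

Let $f_e,f_\mu,f_\tau$ be orthonormal eigenvectors of $\mathcal H=M_lM_l^\dagger$. The flavor components of a Yukawa vector $V$ are then $V_\alpha=f_\alpha^\dagger V$. Dropping the $e^c$ column of $M_l$ changes these eigenvectors by $O(m_e^2/m_\mu^2)$.

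In both models the remaining columns span the plane of $A$ and $B$, because $B'$ also lies in it. Hence $f_e\propto(A\times B)^*$, which gives $a_e=0$. The vectors $a$ and $b$ span the plane of $A$ and $A'$, whose unit normal is $n\propto(A\times A')^*$. The massless column is $U^*_{\alpha1}=f_\alpha^\dagger n$.

By Eq. (12), the two normals are proportional to $A^*$ and $B^*$ with their components reversed. So $|f_e^\dagger n|=\cos\gamma$. Lagrange's identity $|A\times B|=|A||B|\sin\gamma$ completes Eq. (10).

For Model I, choose an orthonormal basis of the charged-lepton plane with $e_1\propto A$ and $B\propto\cos\gamma\,e_1+\sin\gamma\,e_2$. In this basis $\mathcal H$ is real with non-negative entries, so

$$
f_\tau=\cos\xi\,e_1+\sin\xi\,e_2,\qquad f_\mu=-\sin\xi\,e_1+\cos\xi\,e_2,\qquad 0\le\xi\le\pi/2 .
$$

Since $n$ is orthogonal to $e_1$, its projection on this plane points along $e_2$ and has length $\sin\gamma$. Therefore

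$$
|U_{\tau1}|=\sin\gamma\sin\xi,\qquad |U_{\mu1}|=\sin\gamma\cos\xi. \tag{13}
$$

The matrix $\mathcal H$ is a combination of $AA^\dagger$ and $BB^\dagger$ exactly when $e_2^\dagger\mathcal H(-\sin\gamma\,e_1+\cos\gamma\,e_2)=0$. Inserting $\mathcal H=m_\tau^2f_\tau f_\tau^\dagger+m_\mu^2f_\mu f_\mu^\dagger$, this condition becomes

$$
\tan\xi\,\tan(\gamma-\xi)=r. \tag{14}
$$

Its roots are $\xi=r\cot\gamma$ and $\xi=\gamma-r\cot\gamma$, up to $O(r^2)$. The first gives $|U_{\tau1}|\simeq0.003$ and is excluded. The second gives Eq. (11).

For inverted ordering the same argument applies to the third column. Then $\gamma\simeq81^\circ$ and $\xi=90^\circ-\theta_{23}$, which violates Eq. (14). Model I therefore predicts normal ordering.

**Existence of a fit.** Model I reproduces every normally ordered spectrum with $m_1=0$ that lies in the ranges of Table III and obeys Eq. (11). Model II reproduces every such spectrum without the last condition, including the best fit. The couplings are found in three steps.

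1. *The modulus.* Put $t=y_2/y_1$. Then $\Psi/y_1^2=2t+t^4/4$ and $B/y_1^2=(1+t^3/2,\ t^4/4-t,\ 3t^2/2)^T$. Equation (10) gives the best-fit value $\sin^2\gamma=0.320$ at $t=-0.295$, that is, $\tau\simeq1.44\,i$. Nearby values of $\tau$ cover the allowed range.

2. *The charged leptons.* The data fix $\xi$ through Eq. (13), and hence $\mathcal H$. In Model I, Eq. (14) ensures that $\mathcal H$ has the required form. In Model II, subtracting $e_1e_1^\dagger/(e_1^\dagger\mathcal H^{-1}e_1)$ from the $2\times2$ matrix $\mathcal H$ leaves a positive matrix of rank one. The $\tau^c$ column can supply it, because $B$ and $B'$ span the plane. Rephasing the $f_\alpha$ then matches the phases of the first column of $U$.

3. *The neutrinos.* Following the minimal linear seesaw [21], we use the columns $U_2,U_3$ of $U$ to write

$$
m_\nu=\tfrac12(uw^T+wu^T),\qquad u,w=\sqrt{m_3}\,U_3^*\pm i\sqrt{m_2}\,U_2^*. \tag{15}
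$$

   Both vectors are orthogonal to $n$, so they lie in the plane of $A$ and $A'$. We choose $\alpha_{2,3}$ so that $b\propto u$. The data give $m_2|U_{e2}|^2\neq m_3|U_{e3}|^2$, so $u_e\ne0$, and $A$ and $u$ span the plane. We can then choose $\alpha_1$ and $h$ so that $y\propto w$. Finally $\eta$ sets the normalization of Eq. (7).

A quadratic form factorizes uniquely, so every fit has $y\propto w$ and $y'\propto u$, up to the exchange $u\leftrightarrow w$. That exchange is the sign change $U_2\to-U_2$, which is invisible at low energy. We will need

$$
|u|^2=|w|^2=m_2+m_3,\qquad w^\dagger u=m_3-m_2,\qquad |y||y'|=\frac{(m_2+m_3)M_1}{2v^2}. \tag{16}
$$

The parameters $M_1$, $M_2$, $|b|$ and $R=|y|/|y'|$ remain free.

**Predictions of Model I.** In terms of the mixing angles, Eq. (11) reads

$$
\cos\delta_{CP}=\frac{s_{12}^2s_{23}^2+c_{12}^2c_{23}^2s_{13}^2-\left[1-(1+r)c_{12}^2c_{13}^2\right]^2}{2s_{12}c_{12}s_{23}c_{23}s_{13}}. \tag{17}
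$$

At the best-fit $\theta_{12}$ and $\theta_{13}$, and for $\sin\delta_{CP}<0$, it gives:

| $\sin^2\theta_{23}$ | 0.4439 | 0.4703 | 0.4908 | 0.520 |
|---|---|---|---|---|
| $\cos\delta_{CP}$ | 0.63 | 0.74 | 0.82 | 0.95 |
| $\delta_{CP}/\pi$ | 1.72 | 1.76 | 1.81 | 1.90 |

The condition $\cos\delta_{CP}\le1$ requires $\theta_{23}\le\xi+\arctan(s_{13}\cot\theta_{12})$. Near the best fit this is

$$
\sin^2\theta_{23}\lesssim0.532+0.55\left(\sin^2\theta_{12}-0.3047\right).
$$

The tabulated phases lie inside the $3\sigma$ range of Table III but outside the $2\sigma$ range. We have compared only with one-dimensional ranges. Establishing $\cos\delta_{CP}<0.5$ would exclude Model I.

### B. Neutrinoless double beta decay

With $m_1=0$, the best fit gives $m_2=8.64$ meV and $m_3=50.09$ meV. Define

$$
m_\pm=m_2|U_{e2}|^2\pm m_3|U_{e3}|^2,\qquad X=2\sqrt{m_2m_3}\,{\rm Re}(U_{e2}U_{e3}^*).
$$

Equation (15) gives $m_{ee}=u_ew_e$, $w_e^*u_e=-m_-+iX$ and $|u_e|^2+|w_e|^2=2m_+$. It follows that

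$$
X=\pm\sqrt{|m_{ee}|^2-m_-^2},\qquad |w_e|^2=m_+\pm\sqrt{m_+^2-|m_{ee}|^2}, \tag{18}
$$

with independent signs. As the Majorana phase varies, $|m_{ee}|$ ranges from $m_-=1.46$ meV to $m_+=3.69$ meV.

### C. Lepton flavor violation

For singlets much heavier than the $W$ boson, the standard one-loop result (see Ref. [7]) becomes

$$
{\rm BR}(\mu\to e\gamma)\simeq\frac{3\alpha}{8\pi}\,v^4\left|\frac{y_\mu y_e^*}{M_1^2}+\frac{b_\mu b_e^*}{M_2^2}\right|^2 .
$$

We use $|y_\mu y_e|\le|y|^2/2$, and likewise for $b$. For the example in Section IV B the branching ratio is then below $3\times10^{-27}$. The radiative $\tau$ decays are similarly far below the experimental limits.

## IV. RESONANT LEPTOGENESIS

### A. CP asymmetry

At energies of order $M_1$, the fields $\widetilde N$ and $S_2$ in Eq. (5) can be set to zero, up to corrections suppressed by $M_1/M_2$. The remaining mass term $M_1N_1S_1$ is of pure Dirac type. The splitting comes from the kinetic term of $N_2=-hN_1-\eta S_1$, which gives the Kähler potential

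$$
|N_1|^2+|S_1|^2+\left(\zeta N_1^\dagger S_1+{\rm h.c.}\right),\qquad \zeta=h^*\eta .
$$

We have dropped the diagonal terms $|h|^2$ and $|\eta|^2$, which rescale the fields without splitting them.

Because $a_e=0$, Eq. (6) gives $y_e=-hb_e$ and $y'_e=-\eta b_e$. Hence

$$
\zeta=\frac{y_e^*y'_e}{|b_e|^2}. \tag{19}
$$

Opposite rephasings of $N_1$ and $S_1$ make $\zeta$ positive. We set $N_1=(\chi_1+i\chi_2)/\sqrt2$ and $S_1=(\chi_1-i\chi_2)/\sqrt2$. The mass term becomes $M_1(\chi_1^2+\chi_2^2)/2$, and the kinetic coefficients become $1\pm\zeta$. The masses and Yukawa vectors are therefore

$$
M_{\chi_{1,2}}=M_1(1\mp\zeta),\qquad \lambda_1=\frac{y+y'}{\sqrt2},\qquad \lambda_2=\frac{i(y-y')}{\sqrt2}.
$$

Equation (7) gives $|m_{ee}|=2v^2|y_ey'_e|/M_1$, so the splitting is

$$
\boxed{\;\Delta M=\frac{|m_{ee}|\,M_1^2}{v^2|b_e|^2}\;} \tag{20}
$$

Let $G_{ij}=\lambda_i^\dagger\lambda_j$, so that the widths are $\Gamma_i=G_{ii}M_1/8\pi$. For $\Gamma_i\ll\Delta M\ll M_1$, the two self-energy terms of the standard flavored asymmetry [22] combine into

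$$
\epsilon_{i\alpha}=\frac{{\rm Re}\,G_{12}\;{\rm Im}(\lambda_{i\alpha}\lambda_{j\alpha}^*)}{4\pi G_{ii}}\,\frac{M_1^2}{M_{\chi_i}^2-M_{\chi_j}^2},\qquad j\ne i .
$$

In our case $\lambda_{1\alpha}^*\lambda_{2\alpha}={\rm Im}(y_\alpha^*y'_\alpha)+\tfrac i2(|y_\alpha|^2-|y'_\alpha|^2)$ and $M_{\chi_1}^2-M_{\chi_2}^2=-4\zeta M_1^2$. Thus

$$
\epsilon_{i\alpha}=\epsilon\,\frac{|y_\alpha|^2-|y'_\alpha|^2}{2G_{ii}},\qquad \epsilon=\frac{{\rm Im}(y^\dagger y')}{16\pi\zeta}. \tag{21}
$$

The two states contribute with the same sign.

The numerator and denominator of $\epsilon$ are both proportional to $|y||y'|$, so the small parameters cancel. With Eq. (19), $y\propto w$ and $y'\propto u$, we obtain

$$
\epsilon=\frac{|b_e|^2}{16\pi}\,{\rm Im}\frac{w^\dagger u}{w_e^*u_e}.
$$

We now insert $|b_e|^2=|b|^2|u_e|^2/(m_2+m_3)$, $w^\dagger u=m_3-m_2$ and $w_e^*u_e=-m_-+iX$. This gives our main result:

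$$
\boxed{\;\epsilon=-\frac{|b|^2}{16\pi}\;\frac{m_3-m_2}{m_3+m_2}\;\frac{X}{|w_e|^2}\;} \tag{22}
$$

Equation (22) holds in both models and contains none of $M_1$, $M_2$, $\mu$ and $\hat\phi$. By Eq. (18), the oscillation data and $|m_{ee}|$ determine $\epsilon/|b|^2$ up to discrete choices. The asymmetry vanishes only at the minimum $|m_{ee}|=m_-$. The exchange $u\leftrightarrow w$ reverses the sign of $X$, so the sign of the BAU selects which of the two vectors is aligned with $b$.

### B. Boltzmann equations

We take $3\ {\rm TeV}\le M_1\le50$ TeV. The three flavors are then distinct, and the sphalerons and all SM Yukawa interactions are in equilibrium while the asymmetry is generated.

For $R\gg1$, the source and the washout share the flavor weights $P_\alpha=|w_\alpha|^2/(m_2+m_3)$. Up to relative corrections of order $R^{-2}$, we have $\epsilon_{i\alpha}=\epsilon_iP_\alpha$ with $\epsilon_1+\epsilon_2=2\epsilon$. Keeping decays, inverse decays and spectator processes [23], the equations for $\Delta_\alpha=B/3-L_\alpha$ are

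$$
\begin{aligned}
\frac{dY_i}{dz}&=-D_i(Y_i-Y^{eq}),\\
\frac{dY_{\Delta_\alpha}}{dz}&=P_\alpha\sum_i\epsilon_i\frac{dY_i}{dz}-W P_\alpha\sum_\beta C_{\alpha\beta}Y_{\Delta_\beta}.
\end{aligned}\tag{23}
$$

Here $z=M_1/T$, $D_i=z\Gamma_i\mathcal K_1/[H(M_1)\mathcal K_2]$, and $\mathcal K_n(z)$ are modified Bessel functions. With $g_*=106.75$, the remaining quantities are (Appendix B)

$$
Y^{eq}=\frac{45z^2\mathcal K_2}{2\pi^4g_*},\qquad W=\frac{3K}{\pi^2}z^3\mathcal K_1,\qquad C_{\alpha\beta}=\frac23\delta_{\alpha\beta}+\frac{40}{711}.
$$

By Eq. (16), the washout parameter is

$$
K=\frac{\Gamma_1+\Gamma_2}{H(M_1)}=\frac{m_2+m_3}{2m^*}\left(R+\frac1R\right),\qquad m^*=1.07\ {\rm meV}. \tag{24}
$$

We start from thermal abundances and zero asymmetry. The final baryon yield is $Y_B=-\frac{28}{79}Y^{eq}(0)\sum_i\epsilon_i\kappa_i$, where $Y^{eq}(0)=4.33\times10^{-3}$. Appendix B proves that the efficiencies obey $\kappa_i\ge0.15/K$ for $100\le K\le600$, whatever the flavor weights. For $X>0$ this gives

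$$
Y_B\ge4.6\times10^{-4}\,\frac{|\epsilon|}{K}. \tag{25}
$$

As an example, take $R=20$, so that $K=550$. Choose the Majorana phase that gives $|m_{ee}|=m_+$. Then $X=3.38$ meV, $|u_e|^2=|w_e|^2=3.69$ meV and $\epsilon=-0.0129\,|b|^2$. Equation (25) becomes

$$
\boxed{\;Y_B\ge1.0\times10^{-8}\,|b|^2\;} \tag{26}
$$

At fixed $R$ and fixed light-neutrino parameters, the solution of Eq. (23) is proportional to $|b|^2$. The observed BAU is therefore obtained at a value $|b|<0.1$. This holds in both models and throughout the stated range of $M_1$. For other Majorana phases the bound scales according to Eq. (22).

It remains to check the approximations. For $M_1=10^4$ GeV, $M_2=10^7$ GeV and $|b|=0.1$, the example has

$$
\begin{gathered}
|y|=1.4\times10^{-5},\qquad |y'|=7.0\times10^{-7},\qquad |h|=1.4\times10^{-4},\\
|\mu|=70\ {\rm GeV},\qquad \Delta M/M_1=1.9\times10^{-9}.
\end{gathered}
$$

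These values correspond to $\hat\phi\sim10^{-4}$ with $\alpha_{1,2,3}$ all of order 0.1. The relative splitting is more than six orders of magnitude below $|\mu|/M_1$, without any cancellation. The neglected effects have the following sizes, and each decreases with $|b|$.

- The ratio $\Gamma_i/\Delta M\simeq R|b|^2/32\pi$ is $2\times10^{-3}$. The two states are well separated, so no width regulator is needed and their interference in the washout is negligible.
- Thermal masses change the splitting by a fraction of order $R|b|^2/(16z^2)\simeq10^{-2}/z^2$.
- Loop-induced kinetic mixing changes $\zeta$ by a fraction of order $|b|^2\ln(\Lambda/M_1)/8\pi^2<10^{-2}$.
- Flavor-changing scatterings through the heavier pair have a rate of order $|b|^4T^5/M_2^4$. This is below $10^{-2}H$ for $T\le M_1$.

Thermal corrections to the rates and a density-matrix treatment [24] can change the yield by a factor of order one. Such a factor only rescales the required $|b|^2$.

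## V. CONCLUSION

We have given a (2,2) inverse seesaw with $A_4$ modular symmetry that accounts for the oscillation data and the BAU. It replaces the model of Ref. [14], which Eq. (9) excludes.

Two holomorphic zeros make the splitting of the lighter pair a second-order mixing effect, proportional to $|m_{ee}|$. The CP asymmetry is then independent of the heavy masses. Leptogenesis succeeds at 3–50 TeV with hierarchical pairs, a standard thermal history and no tuning of the splitting. Model II achieves this at the global best fit. Model I also predicts normal ordering and the sum rule (11), which at the best-fit $\theta_{12}$ and $\theta_{13}$ implies $\sin^2\theta_{23}\le0.532$.

The construction has limitations. The Dirac phase of Model I lies between $2\sigma$ and $3\sigma$ from the present best fit. The model has more parameters than the most economical modular fits, and the hierarchies $M_1\ll M_2$ and $\hat\phi\ll1$ are inputs. The singlets couple too weakly to be observed directly. Finally, Eqs. (11) and (22) rely on the minimal Kähler potential, as modular predictions generally do [25].

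## APPENDIX A: MODULAR FORMS OF YUKAWA COUPLINGS

We use the basis and forms of Refs. [1,14,19]. The singlet contractions of two triplets are

$$
(LV)_1=L_1V_1+L_3V_2+L_2V_3,\qquad (LV)_{1'}=L_1V_2+L_3V_3+L_2V_1 .
$$

With $q=e^{2\pi i\tau}$, the weight-2 forms satisfy

$$
y_1=1+12q+\dots,\qquad y_2=-6q^{1/3}(1+7q+\dots),\qquad y_2^2+2y_1y_3=0. \tag{A1}
$$

The weight-4 forms are

$$
\begin{gathered}
\Phi=y_1^2+2y_2y_3,\qquad \Psi=y_3^2+2y_1y_2,\\
(z_1,z_2,z_3)=(y_1^2-y_2y_3,\ y_3^2-y_1y_2,\ y_2^2-y_1y_3).
\end{gathered}
$$

The form $\Psi$ is proportional to the eighth power of the Dedekind function, so it never vanishes. The triplets of weight 6 are $\Phi A$ and $\Psi A'$. Those of weight 8 are $\Phi B$ and $\Psi B'$.

The identity $A\times A'=(z_3,z_2,z_1)^T$ follows directly from the definitions. Using the constraint in Eq. (A1), the components of $A\times B$ are

$$
\begin{aligned}
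y_2z_3-y_3z_2&=y_2^3-y_3^3=-\Psi y_3,\\
y_3z_1-y_1z_3&=2y_1^2y_3-y_1y_2^2-y_2y_3^2=-\Psi y_2,\\
y_1z_2-y_2z_1&=y_1y_3^2-2y_1^2y_2+y_2^2y_3=-\Psi y_1 .
\end{aligned}
$$

This proves Eq. (12). Direct expansion also gives $y_3z_3+y_2z_1+y_1z_2=0$, so $B'$ lies in the plane of $A$ and $B$.

## APPENDIX B: WASHOUT RATE AND EFFICIENCY

**Washout.** Let $\mu_\alpha$ be the chemical potentials of the lepton doublets and $\Sigma=\sum_\alpha\mu_\alpha$. The SM equilibrium conditions [23] give $\mu_H=4\Sigma/21$. In units of $T^2/6$, the baryon density is $-4\Sigma/3$ and the lepton densities are $3\mu_\alpha-\mu_H$. Hence

$$
n_{\Delta_\alpha}=-\frac{T^2}{6}\left(3\mu_\alpha+\frac{16}{63}\Sigma\right),\qquad \mu_\alpha+\mu_H=-\frac{3}{T^2}\sum_\beta C_{\alpha\beta}\,n_{\Delta_\beta}.
$$

Inverse decays contribute $P_\alpha\gamma_D(\mu_\alpha+\mu_H)/T$ to $\dot n_{\Delta_\alpha}$, where $\gamma_D=(\Gamma_1+\Gamma_2)M_1^2T\mathcal K_1/\pi^2$. This is the washout term in Eq. (23).

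**Efficiency.** Let $p_\alpha=\sqrt{P_\alpha}$, $Q_{\alpha\beta}=p_\alpha C_{\alpha\beta}p_\beta$ and $\Omega(z)=\int_z^\infty W\,dz'$. In the variables $Y_{\Delta_\alpha}/p_\alpha$ the washout matrix is $WQ$, with $Q$ constant and symmetric. Integrating Eq. (23) and summing over flavors gives

$$
\kappa_i=\frac1{Y^{eq}(0)}\int_0^\infty dz\left(-\frac{dY_i}{dz}\right)p^Te^{-\Omega Q}p. \tag{B1}
$$

The vector $p$ has unit length, and

$$
p^TQp=\frac23\sum_\alpha P_\alpha^2+\frac{40}{711}\le\bar C\equiv\frac{514}{711}.
$$

Jensen's inequality therefore gives $p^Te^{-\Omega Q}p\ge e^{-s}$, where $s(z)=\bar C\,\Omega(z)$.

The function $Y^{eq}$ decreases and $Y_i(0)=Y^{eq}(0)$. The first line of Eq. (23) then implies $Y_i\ge Y^{eq}$ and $dY_i/dz\le0$. We integrate by parts and drop non-negative terms to get

$$
\kappa_i\ge\int_{z=1}^{z=13}\tfrac12z^2\mathcal K_2\;d\!\left(e^{-s}\right). \tag{B2}
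$$

Next we use $(z^n\mathcal K_n)'=-z^n\mathcal K_{n-1}$ and $\mathcal K_3=\mathcal K_1+4\mathcal K_2/z\le(1+4/z)\mathcal K_2$. They give

$$
\int_z^\infty x^3\mathcal K_1\,dx=z^3\mathcal K_2+\int_z^\infty x^2\mathcal K_2\,dx\le z^3\mathcal K_2+z^2\mathcal K_3\le\left(z+1+\frac4z\right)z^2\mathcal K_2. \tag{B3}
$$

The last bracket is at most 14.31 for $1\le z\le13$. On this interval, therefore,

$$
\tfrac12z^2\mathcal K_2\ge\frac{\pi^2s}{6\times14.31\,\bar CK}\ge\frac{0.158\,s}{K},
$$

and Eq. (B2) becomes

$$
\kappa_i\ge\frac{0.158}{K}\int_{s(13)}^{s(1)}s\,e^{-s}\,ds .
$$

Finally, $\mathcal K_2(13)=9.03\times10^{-7}$ and $\mathcal K_2(1)=1.62$. With Eq. (B3) these give $s(13)\le4.81\times10^{-4}K$ and $s(1)\ge0.35K$. For $100\le K\le600$ the range of integration contains $[0.29,\,35]$, so the integral exceeds 0.96. Hence $\kappa_i\ge0.15/K$.
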